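# A short proof of local asymptotic normality for fractional-type Gaussian sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Gamboa, Lacaux and Loubes proved local asymptotic normality (LAN) for stationary Gaussian sequences whose spectral density has a power-type zero or pole at the origin. We give a short, self-contained proof of their theorem, including the almost sure, locally uniform convergence of the remainder. The theory of products of Toeplitz matrices with singular symbols is replaced by one inequality, which follows from those of Jensen and Hölder. No regularity in the frequency variable is needed.

## 1. Introduction

Let $(X_k)_{k\ge1}$ be a centered stationary Gaussian sequence with law $P_\theta$ and spectral density $f_\theta$, where $\theta\in\Theta\subset\mathbb R^m$. All functions of the frequency $x\in[-\pi,\pi]$ denoted by letters below are real, even and measurable. We write
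$$\int g=\frac1{2\pi}\int_{-\pi}^{\pi}g(x)\,dx,\qquad T(g)=T_n(g)=\Big(\int e^{i(k-l)x}g\Big)_{1\le k,l\le n}.$$
The matrix $T(g)$ is real and symmetric, and $(X_1,\dots,X_n)$ has law $P^n_\theta=N(0,T(f_\theta))$.

Fix an interior point $\theta_0$ of $\Theta$. Write $f$, $\partial_jf$ and $\partial_j\partial_kf$ for $f_\theta$ and its $\theta$-derivatives at $\theta_0$. The Fisher information is
$$\mathcal I=\Big(\frac12\int\frac{\partial_jf\,\partial_kf}{f^2}\Big)_{1\le j,k\le m}.$$
The conclusion to be proved is the following.

> **(LAN)** There are random vectors $Z_n$, not depending on $t$, which converge in law to $N(0,\mathcal I)$ under $P_{\theta_0}$ and satisfy
> $$\log\frac{dP^n_{\theta_0+t/\sqrt n}}{dP^n_{\theta_0}}=\langle t,Z_n\rangle-\tfrac12\,t^\top\mathcal I\,t+\psi_n(t),$$
> where, $P_{\theta_0}$-almost surely, $\psi_n\to0$ uniformly on every compact subset of $\mathbb R^m$.

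### Previous results

Cohen, Gamboa, Lacaux and Loubes [4, Theorem 3.4] obtain (LAN) under two groups of assumptions. Below, $\partial^\beta$ denotes a partial derivative in $\theta$.

**(A) Size.** For $x\ne0$, the map $\theta\mapsto f_\theta(x)$ is $C^3$. There is a continuous $\alpha:\Theta\to(-\infty,1)$ such that, for every $\delta>0$ and every compact $\Theta^*\subset\Theta$, there are $c,C>0$ with
$$c|x|^{-\alpha(\theta)+\delta}\le f_\theta(x)\le C|x|^{-\alpha(\theta)-\delta},\qquad|\partial^\beta f_\theta(x)|\le C|x|^{-\alpha(\theta)-\delta}$$
for $\theta\in\Theta^*$, $x\neq0$ and $1\le|\beta|\le3$.

**(B) Regularity in frequency.** For $|\beta|\le3$, both $\partial^\beta f_\theta$ and $\partial_x\partial^\beta f_\theta$ are jointly continuous for $x\ne0$. Moreover $|\partial_xf_\theta(x)|\le C|x|^{-\alpha(\theta)-1-\delta}$. If $\alpha(\theta_0)\le-1$, the same bound holds for every $\partial_x\partial^\beta f_\theta$ near $\theta_0$.

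The difficulty is that $f$, $1/f$ and the scores $\partial_jf/f$ may all be unbounded. The proof in [4] imports three results from the full version of Lieberman, Rosemarin and Rousseau [10], which builds on Fox and Taqqu [8] and Dahlhaus [5]. One is a bound on $\|T(f)^{-1/2}T(g)^{1/2}\|$. The other two are limit theorems, uniform in $\theta$, for traces of products of Toeplitz matrices and their inverses. They are used for $\alpha(\theta_0)>-1$ and $\alpha(\theta_0)\le-1$ respectively.

Chong and Mies [3] extend LAN to triangular arrays, using refined error bounds for traces of Toeplitz products. They also report, and correct, an error in the norm lemma of [5] on which [4] and [10] rely. Takabatake, Yu and Zhang [13] allow an unknown mean. Both papers assume bounds on frequency derivatives and state convergence of the remainder in probability. For a different, fixed-domain model, Simas and Wallin [12] use generalized locally Toeplitz theory together with a low-rank decomposition at low frequencies. Earlier LAN results for more regular spectra are due to Davies [6] and Dzhaparidze [7].

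### What is new

**Theorem.** *Suppose that for almost every $x$ the map $\theta\mapsto f_\theta(x)$ is $C^3$ on a ball $U$ around $\theta_0$. Suppose that there are a number $q>1$ and a function $H\geq 0$ such that*
$$\int f^{-1/(q-1)}<\infty,\qquad\int H^{10q}f<\infty,\qquad|\partial^\beta f_\theta|\le Hf\quad(\theta\in U,\ 1\le|\beta|\le3).\tag{1}$$
*Then (LAN) holds.*

**Corollary.** *Assumption (A) alone implies (LAN). In particular, [4, Theorem 3.4] holds, and (B) can be deleted from it.*

*Proof.* Put $a=\alpha(\theta_0)<1$ and $q=3-a$. Taking $\delta=1$ in (A) gives $f^{-1/(q-1)}\le C|x|^{-(1-a)/(2-a)}$, which is integrable.

Now choose $\delta>0$ with $a+(30q+1)\delta<1$, and a closed ball $U\subset\Theta$ around $\theta_0$ on which $|\alpha-a|\le\delta$. By (A), the last condition in (1) holds with $H=C|x|^{-3\delta}$ for a suitable $C$. Finally, $H^{10q}f\le C'|x|^{-a-(30q+1)\delta}$ is integrable. ∎

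The new ingredient is Lemma 2, which to my knowledge has not appeared before. It supplies the norm bound, and it reduces the only trace limit we need to the case of bounded scores. That case follows from Szegő's classical limit theorem, whose short proof is included.

There is no case distinction on $\alpha$, no approximation of $T(f)^{-1}$, and no differentiation of the likelihood. Apart from elementary linear algebra and integration theory, we use only Lyapunov's central limit theorem, the Cramér–Wold device, and Fejér's theorem that the Fejér means of $g\in L^1$ converge to $g$ in $L^1$.

## 2. Three lemmas

Write $\tau=\frac1n\operatorname{tr}$, and let $\|\cdot\|$ be the operator norm. For $u\in\mathbb R^n$ put $w_u(x)=|\sum_ku_ke^{ikx}|^2$, so that
$$u^\top T(g)u=\int g\,w_u.$$
In particular, $T(g)$ is positive definite when $g>0$ a.e.

The first lemma is classical; see [9].

**Lemma 1.** *Let $g$ be integrable and positive a.e., and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $T(g)$.*

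*(i) If $\Phi$ is convex on $(0,\infty)$ and $\Phi(g)$ is integrable, then $\frac1n\sum_j\Phi(\lambda_j)\le\int\Phi(g)$.*

*(ii) (Szegő) If $\log g$ is integrable, then $\frac1n\log\det T(g)\to\int\log g$.*

*Proof.* Let $w_1,\dots,w_n$ be the functions $w_u$ associated with an orthonormal eigenbasis of $T(g)$. Then
$$\lambda_j=\int g\,w_j,\qquad\int w_j=1,\qquad\frac1n\sum_jw_j(x)=1.$$
The last equality is Parseval's identity for the vector $(e^{ikx})_{k=1}^n$. Jensen's inequality gives $\Phi(\lambda_j)\le\int\Phi(g)w_j$, and averaging over $j$ proves (i).

Taking $\Phi=-\log$ gives $\frac1n\log\det T(g)\ge\int\log g$. For the upper bound, note that
$$\sigma_n(x):=\frac1n\sum_j\lambda_jw_j(x)=\frac1n\sum_{k,l}T(g)_{kl}\,e^{i(k-l)x}$$
is the Fejér mean of $g$, so $\sigma_n\to g$ in $L^1$. For $\varepsilon>0$, Jensen's inequality with the weights $w_j(x)/n$ gives
$$\frac1n\log\det T(g)=\int\frac1n\sum_jw_j\log\lambda_j\le\int\log(\varepsilon+\sigma_n)\longrightarrow\int\log(\varepsilon+g).$$
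The limit holds because $\log(\varepsilon+\cdot)$ is Lipschitz on $[0,\infty)$. Let $\varepsilon\downarrow0$. ∎

From now on assume the first condition in (1), and put
$$\kappa=\Big(\int f^{-1/(q-1)}\Big)^{1-1/q}.$$
Then $f>0$ a.e. Also $\log f$ is integrable, since $|\log f|\le f+(q-1)f^{-1/(q-1)}$. When $hf$ is integrable, define the symmetric matrix
$$A(h)=T(f)^{-1/2}\,T(hf)\,T(f)^{-1/2}.$$
The map $A$ is linear and $A(1)=I$. For a unit vector $v$ we have $v^\top A(h)v=\int h\rho_v$, where $\rho_v=f\,w_{T(f)^{-1/2}v}\ge0$. Taking $h=1$ shows that $\int\rho_v=1$. Consequently
$$|h|\le h'\quad\Longrightarrow\quad\|A(h)\|\le\|A(h')\|,\tag{2}$$
and, by Jensen's inequality, whenever $p\ge1$ and $|h|^pf$ is integrable,
$$|v^\top A(h)v|^p\le v^\top A(|h|^p)v.\tag{3}$$

**Lemma 2 (key inequality).** *If $p\ge1$ and $\int|h|^{pq}f<\infty$, then for every $n$*
$$\tau\big(|A(h)|^p\big)\le\kappa\Big(\int|h|^{pq}f\Big)^{1/q}.$$

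*Proof.* Put $\varphi=|h|^p$. Averaging (3) over an orthonormal eigenbasis of $A(h)$ gives $\tau(|A(h)|^p)\le\tau(A(\varphi))$.

We compute the latter trace in an orthonormal eigenbasis $v_1,\dots,v_n$ of $T(f)$, with eigenvalues $\lambda_j$. Put $a_j=v_j^\top A(\varphi)v_j\ge0$. By (3) again,
$$a_j^q\le v_j^\top A(\varphi^q)v_j=\lambda_j^{-1}\,v_j^\top T(\varphi^qf)v_j.$$
Hence $\frac1n\sum_j\lambda_ja_j^q\le\tau(T(\varphi^qf))=\int\varphi^qf$. Hölder's inequality and Lemma 1(i) now give
$$\tau(A(\varphi))=\frac1n\sum_ja_j\le\Big(\frac1n\sum_j\lambda_j^{-1/(q-1)}\Big)^{1-1/q}\Big(\frac1n\sum_j\lambda_ja_j^q\Big)^{1/q}\le\kappa\Big(\int\varphi^qf\Big)^{1/q}.\qquad∎$$

Lemma 2 is a weighted analogue of Avram's inequality $\tau(|T(h)|^p)\le\int|h|^p$ [1]. For bounded $h$, the next lemma is contained in Serra's theorem on the eigenvalue distribution of preconditioned Toeplitz matrices [11]. For unbounded $h$, a few large eigenvalues could change the trace without changing the limiting distribution. Lemma 2 rules this out.

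**Lemma 3.** *If $\int|h|^{2q}f<\infty$, then $\tau(A(h)^2)\to\int h^2<\infty$.*

*Proof.* First let $h$ be bounded. By scaling we may assume $|h|\le1$, so that $\|A(h)\|\le1$ by (2). For $0<s\le\frac12$,
$$\det\big(I-s^2A(h)^2\big)=\frac{\det T((1+sh)f)\,\det T((1-sh)f)}{(\det T(f))^2}.$$
Lemma 1(ii) therefore gives
$$\frac1n\log\det\big(I-s^2A(h)^2\big)\longrightarrow\int\log(1-s^2h^2).$$
Apply the bound $|\log(1-y)+y|\le y^2$, valid for $0\le y\le\frac14$, to the eigenvalues on the left and to the integrand on the right. This yields $\limsup_n|\tau(A(h)^2)-\int h^2|\le2s^2$. Let $s\downarrow0$.

For general $h$, put $h_L=h\mathbf 1_{\{|h|\le L\}}$. By Lemma 2 and dominated convergence,
$$\sup_n\tau\big((A(h)-A(h_L))^2\big)\le\kappa\Big(\int|h-h_L|^{2q}f\Big)^{1/q}\longrightarrow0\qquad(L\to\infty).$$
By Hölder's inequality, the same bound holds for $\int(h-h_L)^2$. The claim follows from the bounded case and the triangle inequalities for the Frobenius norm and the $L^2$ norm. ∎

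## 3. Proof of the Theorem

Lemma 2 with $p=10$ gives $\|A(H)\|^{10}\le n\,\tau(|A(H)|^{10})=O(n)$. By (2), there is a constant $C$ such that
$$\|A(h)\|\le Cn^{1/10}\qquad\text{whenever }|h|\le H.\tag{4}$$

We follow the standard practice of whitening the data and expanding in the relative perturbation of the covariance (see for example [2]). Under $P_{\theta_0}$, the vector $Y=T(f)^{-1/2}(X_1,\dots,X_n)^\top$ is standard Gaussian. For a symmetric matrix $M$, put
$$Q(M)=Y^\top MY-\operatorname{tr}M.$$
Define
$$S_j=A(\partial_jf/f),\qquad R_{jk}=A(\partial_j\partial_kf/f),\qquad Z_n=\frac1{2\sqrt n}\big(Q(S_j)\big)_{j=1}^m.$$
For $t\in\mathbb R^m$, put $S=\sum_jt_jS_j$ and $R=\frac12\sum_{j,k}t_jt_kR_{jk}$. Lemma 3 shows that $\mathcal I$ is finite and that
$$\tfrac12\tau(S^2)\longrightarrow t^\top\mathcal I\,t.\tag{5}$$
Both sides are quadratic forms in $t$, so this convergence is uniform on compact sets.

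**Step 1: a deterministic expansion.** Let $t$ range over a fixed compact set, and let $n$ be so large that $\theta=\theta_0+t/\sqrt n\in U$ for all such $t$. The constants in the $O$-terms below are deterministic and uniform in $t$. For matrices, these terms refer to the operator norm.

Under $P_\theta$, the vector $Y$ has covariance $I+B$, where $B=A(f_\theta/f-1)$. Expand $f_\theta(x)/f(x)-1$ to second order in $\theta-\theta_0$. By (1), the Taylor remainder is at most a constant times $n^{-3/2}H(x)$. So (4) gives
$$B=\frac S{\sqrt n}+\frac Rn+O(n^{-7/5}),\qquad\|S\|+\|R\|=O(n^{1/10}).$$
Thus $\|B\|=O(n^{-2/5})$ and $B^2=S^2/n+O(n^{-13/10})$. For large $n$ we have $\|B\|\le\frac12$, and then
$$\begin{aligned}
I-(I+B)^{-1}&=B-B^2+O(\|B\|^3)=\frac S{\sqrt n}+\frac{R-S^2}n+O(n^{-6/5}),\\
\log(I+B)&=B-\tfrac12B^2+O(\|B\|^3)=\frac S{\sqrt n}+\frac{R-S^2}n+\frac{S^2}{2n}+O(n^{-6/5}).
\end{aligned}$$
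Substituting into the ratio of the two Gaussian densities gives
$$\begin{aligned}
\log\frac{dP^n_\theta}{dP^n_{\theta_0}}&=\tfrac12Y^\top\big(I-(I+B)^{-1}\big)Y-\tfrac12\operatorname{tr}\log(I+B)\\
&=\langle t,Z_n\rangle-\tfrac14\tau(S^2)+\frac{Q(R-S^2)}{2n}+O\big(n^{-6/5}(|Y|^2+n)\big).
\end{aligned}\tag{6}$$

**Step 2: the remainder.** Let $M$ be a deterministic symmetric matrix with eigenvalues $\mu_i$. Diagonalizing $M$ gives $Q(M)=\sum_i\mu_i\xi_i$, where under $P_{\theta_0}$ the $\xi_i$ are independent and distributed as $\chi^2_1-1$. Since $E\xi_i=0$, $E\xi_i^2=2$ and $E\xi_i^4=60$,
$$E\,Q(M)^4\le60\Big(\sum_i\mu_i^2\Big)^2\le60\,n^2\|M\|^4.$$
If a sequence of such matrices satisfies $\|M_n\|=O(n^{1/5})$, then $E(Q(M_n)/n)^4=O(n^{-6/5})$. This is summable, so $Q(M_n)/n\to0$ almost surely.

Taking $M_n=I$ gives $|Y|^2/n\to1$ almost surely, so the last term in (6) tends to zero. For the term before it, write
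$$R-S^2=\tfrac12\sum_{j,k}t_jt_k\,(R_{jk}-S_jS_k-S_kS_j).$$
The $m^2$ matrices in parentheses are symmetric, do not depend on $t$, and have norm $O(n^{1/5})$ by (4). Hence, on a single event of probability one, $Q(R-S^2)/n\to0$ uniformly on every compact set. Together with (5) and (6), this proves the assertion about $\psi_n$.

**Step 3: the central limit theorem.** Fix $t$, and let $\mu_i$ be the eigenvalues of $S/(2\sqrt n)$. Then $\langle t,Z_n\rangle=\sum_i\mu_i\xi_i$ as in Step 2. By (5) and (4),
$$\operatorname{Var}\langle t,Z_n\rangle=\tfrac12\tau(S^2)\to t^\top\mathcal I\,t,\qquad\sum_i|\mu_i|^3=O(n\cdot n^{-6/5})\to0.$$
Lyapunov's theorem gives $\langle t,Z_n\rangle\Rightarrow N(0,t^\top\mathcal I\,t)$. If $t^\top\mathcal I\,t=0$, the same conclusion holds because the variance tends to zero. The Cramér–Wold device yields $Z_n\Rightarrow N(0,\mathcal I)$. ∎

**Remark.** Condition (1) does not refer to the location or shape of the singularities. For example, let $f_\theta=f\,e^{\langle\theta,b\rangle}$ and $\theta_0=0$, where $b=(b_1,\dots,b_m)$ and $\int f^{-\varepsilon}+\int e^{\varepsilon|b|}f<\infty$ for some $\varepsilon>0$. Then (1) holds with $q=1+1/\varepsilon$ and $H=(1+|b|)^3e^{r|b|}$, on the ball of any radius $r<\varepsilon/(10q)$. This covers discontinuous spectra. It also covers the Gegenbauer spectra $\prod_j|\cos x-\cos\omega_j|^{-2d_j}$, with known distinct frequencies $\omega_j\in(0,\pi)$ and unknown exponents $d_j<\frac12$.
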